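\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{{\sf Proj}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uE}{\underline{\cE}}
\newcommand{\bS}{\mathbb{S}}
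\newcommand{\bZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[Noetherian elliptic helices]{An elementary classification of noetherian three-periodic helices on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uE$ be a three-periodic elliptic helix on an elliptic curve. Chan and Nyman proved that $\End\uE$ is noetherian exactly when it has polynomial growth, that consecutive ranks then form a Markov triple, and that the quadratic cover $\bS^{nc}(\uE)$ is then noetherian, of GK-dimension three and ${\sf Proj}$-equivalent to an elliptic algebra. We give a short proof of this theorem which needs no derived categories, Koszul theory or Hilbert series. Growth is read off from the trace of a $2\times 2$ matrix, and the effect of a mutation on the quadratic cover is read off from generators and relations.
\end{abstract}

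\maketitle

In all that follows, $X$ is a smooth elliptic curve over an algebraically closed field $k$ of characteristic zero.

\section{Introduction}\label{sec:intro}

Artin, Tate and Van den Bergh \cite{atv} obtained noncommutative projective planes by keeping only the quadratic relations of a twisted homogeneous coordinate ring $B(X,\sigma,\cL)$, where $\cL$ is a line bundle of degree three. When $\sigma$ is a translation, we call the resulting quadratic algebra an {\it elliptic algebra}. (We allow $\sigma^*\cL\cong\cL$, since the polynomial ring arises from a helix too; compare \cite[Section 4]{CN}.) Bondal and Polishchuk \cite{bp} recast the construction in terms of helices, and Chan and Nyman \cite{linear, CN} studied it for helices $\uE$ of vector bundles of any rank. The coordinate ring is then the $\bZ$-algebra $\End\uE$, and the plane comes from its quadratic cover $\bS^{nc}(\uE)$. Our purpose is to give a simpler proof of the main theorem of \cite{CN}.

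\begin{theorem}[{\cite[Theorem 1.2]{CN}}]\label{thm:main}
Let $\uE$ be a three-periodic elliptic helix on $X$ and put $r_i=\rk\cE_i$. The $\bZ$-algebra $\End\uE$ is noetherian if and only if it has polynomial growth. When these conditions hold,
\begin{enumerate}
\item $r_0^2+r_1^2+r_2^2=3r_0r_1r_2$, and
$$\dim\Hom(\cE_1,\cE_2)=3r_0,\quad \dim\Hom(\cE_2,\cE_3)=3r_1,\quad \dim\Hom(\cE_0,\cE_1)=3r_2;$$
\item $\bS^{nc}(\uE)$ is noetherian of GK-dimension three;
\item $\bS^{nc}(\uE)$ is ${\sf Proj}$-equivalent to an elliptic algebra.
\end{enumerate}
\end{theorem}

The only facts about bundles that we take from the literature are the classical ones listed at the end of this introduction. We keep the plan of \cite{CN}, which is to show that $\End\uE$ is $\bS^{nc}(\uE)$ modulo normal elements and to mutate down to a helix of line bundles. The savings come at three points.

First, \cite{CN} finds the normal elements by combining the Koszulity theorem of \cite{bp}, a computation of Hilbert series, and the proof of \cite[Theorem 8.7]{linear}. We get them from the long exact homology sequence of a four-term complex (Proposition~\ref{prop:cubic}).

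Second, \cite{CN} compares quadratic covers across a mutation by means of spherical twists on $X$ and a parallel theory of mutations in the derived category of the noncommutative plane. (See \cite{ou} for a general dg treatment of this parallel.) We use the snake lemma, and then observe that after every third index is deleted the two covers have the same generators and relations (Propositions~\ref{prop:mutate} and \ref{prop:corner}).

Third, \cite{CN} determines the ranks through Jordan forms of a $3\times3$ matrix, an explicit description of all numerical seeds, and a congruence argument modulo nine. Here a $2\times 2$ trace decides the growth, and the descent that is needed anyway for (3) also gives (1).

Several ideas below are borrowed. The non-noetherian case is the counting argument of Stephenson and Zhang \cite{sz}, which \cite{CN} also uses. The noetherian case is the ampleness argument of \cite{av, az}. Comparing one complex over a ring and over its quadratic cover goes back to \cite{atv}. The descent is Markov's \cite[Chapter II]{cassels}, applied to helices as in \cite{gr, CN}. Our $2\times2$ matrix is the familiar product of three transvections (compare \cite{auroux}). Finally, Proposition~\ref{prop:corner} is an analogue of the result of Derksen, Weyman and Zelevinsky \cite[Proposition 6.1]{dwz} that mutating a quiver with potential does not change the Jacobian algebra away from the mutated vertex.

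\vskip .1in
\noindent{\it Notation and conventions:} Bundles are vector bundles on $X$, and $\mu=\deg/\rk$ is the slope. We put $\chi=\dim\Hom-\dim\Ext^1$. The Riemann--Roch theorem and Serre duality read
$$\chi(\cA,\cC)=\rk\cA\,\deg\cC-\deg\cA\,\rk\cC,\qquad \Ext^1(\cA,\cC)\cong\Hom(\cC,\cA)^*.$$
In particular, $\chi$ is an alternating form in the vectors $(\deg,\rk)\in\bZ^2$. A bundle is stable if and only if its endomorphism ring is $k$, and then its rank and degree are coprime (\cite{atiyah}; see also \cite[Chapter 14]{polishchuk}). If $\cA,\cC$ are stable and $\mu(\cA)<\mu(\cC)$, then $\Hom(\cC,\cA)=0$, whence $\Ext^1(\cA,\cC)=0$ and $\dim\Hom(\cA,\cC)=\chi(\cA,\cC)>0$. We use these facts without comment.

\section{Background on $\bZ$-algebras}\label{sec:background}

We regard a $\bZ$-algebra $C$ as a $k$-linear category with object set $\bZ$. We write $C(i,j)$ for the space of maps from $i$ to $j$, and say that its elements have degree $j-i$. In the notation of \cite{CN}, $C(i,j)=C_{-j,-i}$. Our $\bZ$-algebras all have $\dim C(i,j)<\infty$, $C(i,i)=k$, and $C(i,j)=0$ for $i>j$. Right and left modules are contravariant and covariant linear functors to vector spaces, respectively.

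We say $C$ is {\it right noetherian} if each module $C(-,j)$ is noetherian, {\it left noetherian} if each $C(i,-)$ is, and {\it noetherian} if both hold. It has {\it polynomial growth} if $\dim C(i,j)\leq p(j-i)$ for some polynomial $p$ and all $i\le j$. If $\dim C(i,j)$ lies between two fixed positive multiples of $(j-i+1)^{d-1}$ for all $i\leq j$, then $C$ has GK-dimension $d$.

A right module $M$ is {\it torsion} if each $m\in M(j)$ satisfies $mC(i,j)=0$ for $i\ll0$. For $C$ generated in degree one, $\Proj C$ is the quotient of the category of right modules by the torsion modules. Equivalently, it is obtained by inverting the maps with torsion kernel and cokernel. A graded algebra $A$ gives the $\bZ$-algebra with $C(i,j)=A_{j-i}$, and the two have the same ${\sf Proj}$.

We need two standard lemmas, whose proofs we include. The first is \cite[Lemma 8.2]{atv}, stated for $\bZ$-algebras.

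\begin{lemma}\label{lem:hilbert}
Suppose $g_i\in C(i,i+3)$ satisfy $C(i+3,j)g_i=g_{j-3}C(i,j-3)$ for all $i,j$, and let $K$ be the ideal formed by these spaces. If $C/K$ is right noetherian, then so is $C$.
\end{lemma}

\begin{proof}
If not, Zorn's lemma gives a submodule $I$ of some $C(-,j)$ which is maximal among those that are not finitely generated. Omitting the subscripts on $g$, put $I'=\{x\in C(-,j): xg\in I\}$. Since $Cg=gC$, this is a submodule containing $I$, and $I\cap K=I'g$. The module $I/I'g$ embeds in $(C/K)(-,j)$, so it is finitely generated. If $I'=I$, lifts of its generators generate $I$, by induction on the degree. If $I'\neq I$, then $I'$ has finitely many generators $x_s$, and the $x_sg$ generate $I'g$. Either way $I$ is finitely generated, a contradiction.
\end{proof}

For $J\subseteq\bZ$ unbounded above and below, let $C_J$ be the full subcategory on $J$, renumbered as a $\bZ$-algebra. For the next lemma, compare \cite[Lemma 3.5]{vdb} and \cite[Lemma 1.16]{lo}.

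\begin{lemma}\label{lem:veronese}
If $C$ is generated in degree one, then so is $C_J$, and restriction induces an equivalence $\Proj C\equiv\Proj C_J$.
\end{lemma}

\begin{proof}
We have $C(i,j)=C(l,j)C(i,l)$ for $i\leq l\leq j$. This gives the first claim. As $C(l,j)$ is finite dimensional, it also shows that a module is torsion if and only if its restriction to $J$ is. Restriction is exact, and its left adjoint, induction, satisfies $\operatorname{Res}\operatorname{Ind}\cong\operatorname{id}$. Hence both functors preserve maps with torsion kernel and cokernel. The counit $\operatorname{Ind}\operatorname{Res}M\to M$ is such a map, since it is bijective on $J$. So the functors descend to inverse equivalences.
\end{proof}

\section{Helices and mutation sequences}\label{sec:helices}

A pair $(\cA,\cE)$ of coherent sheaves is {\it right mutable} if $\Ext^1(\cA,\cE)=0$ and the coevaluation map $\cA\to\Hom(\cA,\cE)^*\otimes\cE$ is injective. The cokernel is then denoted by $R_\cE\cA$.

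\begin{definition}[{\cite{bp}, \cite[Section 3]{CN}}]\label{def:helix}
A {\it three-periodic elliptic helix}, or simply a {\it helix}, is a sequence $\uE=(\cE_i)_{i\in\bZ}$ of stable bundles, with $\Ext^1(\cE_i,\cE_j)=0$ for $i<j$, such that for all $i$ the pairs $(\cE_i,\cE_{i+1})$ and $(R_{\cE_{i+1}}\cE_i,\cE_{i+2})$ are right mutable and $R_{\cE_{i+2}}R_{\cE_{i+1}}\cE_i\cong\cE_{i+3}$.
\end{definition}

The definition in \cite{CN} formally admits skyscraper sheaves as terms. They cannot occur: if $\cE_i$ were one, then $\cE_{i+1}\cong\cE_i$, and $\Ext^1(\cE_i,\cE_{i+1})\neq0$.

It will help to have a self-dual form of the definition. We call an exact sequence of bundles
\begin{equation}\label{eq:mutseq}
0\longrightarrow\cA\xrightarrow{(x_\alpha)}\cE^{\oplus n}\xrightarrow{(y_\alpha)}\cC\longrightarrow0
\end{equation}
a {\it mutation sequence} if $\cA,\cE,\cC$ are stable and $n=\chi(\cA,\cE)$. Exactness alone gives $\chi(\cA,\cE)=\chi(\cE,\cC)$. So in a mutation sequence $\mu(\cA)<\mu(\cE)<\mu(\cC)$, and the dual of a mutation sequence is another one. The following is well known.

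\begin{lemma}\label{lem:mutseq}
For an exact sequence of bundles \eqref{eq:mutseq} with $\cE$ stable, the following are equivalent.
\begin{enumerate}
\item It is a mutation sequence.
\item $\cA$ is stable, $\mu(\cA)<\mu(\cE)$, and the $x_\alpha$ are a basis of $\Hom(\cA,\cE)$.
\item $\cC$ is stable, $\mu(\cE)<\mu(\cC)$, and the $y_\alpha$ are a basis of $\Hom(\cE,\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it suffices to compare (1) and (2). Note that the $x_\alpha$ are linearly independent if and only if $\Hom(\cC,\cE)=0$. Thus (1) implies (2) by counting dimensions.

Assume (2). Then $n=\chi(\cA,\cE)=\chi(\cE,\cC)$ and $\Hom(\cC,\cE)=0$, so $\dim\Hom(\cE,\cC)=n$. The $y_\alpha$ are independent because $\Hom(\cE,\cA)=0$, so they form a basis. Any endomorphism of $\cC$ therefore lifts to an endomorphism $\psi$ of $\cE^{\oplus n}$, which acts on $\cA$ by a scalar $\lambda$. Now $\psi-\lambda$ factors through a map $\cC\to\cE^{\oplus n}$ and so vanishes. Hence $\End\cC=k$ and $\cC$ is stable.
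\end{proof}

In a helix the sheaf $\cF_i:=R_{\cE_{i+1}}\cE_i$ embeds in a bundle, so it is a bundle. By Lemma~\ref{lem:mutseq}, {\it a sequence $\uE$ is a helix if and only if there are mutation sequences}
\begin{gather}
0\longrightarrow\cE_i\longrightarrow\cE_{i+1}^{\oplus a_i}\longrightarrow\cF_i\longrightarrow0,\label{eq:first}\\
0\longrightarrow\cF_i\longrightarrow\cE_{i+2}^{\oplus a_{i+2}}\longrightarrow\cE_{i+3}\longrightarrow0\label{eq:second}
\end{gather}
{\it for all $i$.} Here $a_i:=\chi(\cE_i,\cE_{i+1})=\dim\Hom(\cE_i,\cE_{i+1})$, and $\mu(\cE_{i+1})<\mu(\cF_i)<\mu(\cE_{i+2})$.

From now on $\uE$ is a helix. We write $B=\End\uE$, so that $B(i,j)=\Hom(\cE_i,\cE_j)$. For bundles $\cP,\cE,\cQ$ we put
$$R(\cP,\cE,\cQ)=\ker\bigl(\Hom(\cE,\cQ)\otimes\Hom(\cP,\cE)\to\Hom(\cP,\cQ)\bigr).$$
The {\it quadratic cover} $\bS=\bS^{nc}(\uE)$ is the $\bZ$-algebra generated by the spaces $V_i=B(i,i+1)$ subject to the relations $R_i=R(\cE_i,\cE_{i+1},\cE_{i+2})\subseteq V_{i+1}\otimes V_i$. It comes with a map $\phi\colon\bS\to B$ which is injective in degrees $\leq2$.

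The {\it dual} sequence $(\cE_{-i}^\vee)_i$ is also a helix. Its algebras are the opposites of $B$ and $\bS$, and it has the same $a_i$ in reverse order. This lets us interchange left and right.

\section{Numerics and the noetherian property}\label{sec:numerics}

Let $v_i=(d_i,r_i)=(\deg\cE_i,\rk\cE_i)$. From \eqref{eq:first}, \eqref{eq:second} and $\chi(\cF_i,\cE_{i+2})=a_{i+2}$ we get
\begin{equation}\label{eq:recursion}
v_{i+3}-v_i=a_{i+2}v_{i+2}-a_iv_{i+1},\qquad \chi(v_i,v_{i+2})=a_ia_{i+1}-a_{i+2}.
\end{equation}

\begin{lemma}\label{lem:trace}
We have $a_{i+3}=a_i$ for all $i$. There is a matrix $M\in SL_2(\mathbb{Q})$ with $Mv_i=v_{i+3}$ for all $i$, and its trace is the integer
$$\tau=2+a_0a_1a_2-a_0^2-a_1^2-a_2^2.$$
\end{lemma}

\begin{proof}
The first formula in \eqref{eq:recursion} gives $\chi(v_{i+1},v_{i+3})=a_{i+1}a_{i+2}-a_i$. Comparing with the second, we find $a_{i+3}=a_i$. Define $M$ on the basis $v_0,v_1$ by $Mv_0=v_3$ and $Mv_1=v_4$. It preserves $\chi$, since $a_3=a_0$. Each of $v_{i-1}$ and $v_{i+2}$ is determined by its pairings with $v_i,v_{i+1}$, and these pairings are three-periodic in $i$. So $Mv_i=v_{i+3}$ for all $i$, by induction in both directions. Finally, $\det(M-1)=2-\tau$, while
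\begin{align*}
a_0\det(M-1)&=\chi(v_3-v_0,\,v_4-v_1)=\chi(a_2v_2-a_0v_1,\,a_0v_3-a_1v_2)\\
&=a_0a_2^2-a_0^2(a_1a_2-a_0)+a_0a_1^2.\qedhere
\end{align*}
\end{proof}

We say that $\uE$ is {\it of Markov type} if $\tau=2$, that is, if $a_0^2+a_1^2+a_2^2=a_0a_1a_2$.

\begin{proposition}\label{prop:exponential}
If $\uE$ is not of Markov type, then $B$ does not have polynomial growth and is neither right nor left noetherian.
\end{proposition}

\begin{proof}
Put $h_n=\chi(v_0,M^nv_0)$. Then $h_0=0$, and $h_{n-m}=\dim B(3m,3n)>0$ for $m<n$. The Cayley--Hamilton theorem gives $h_{n+1}=\tau h_n-h_{n-1}$. Positivity of $h_2=\tau h_1$ and $h_3=(\tau^2-1)h_1$ forces $\tau\geq2$, so by hypothesis $\tau\geq3$. By induction $h_{n+1}\geq2h_n$, so $h_n$ grows exponentially and $h_n>h_1+\cdots+h_{n-1}$.

We may therefore choose $b_1,b_2,\ldots$ in turn so that $b_n\in B(-3n,0)$ lies outside $\sum_{0<m<n}b_mB(-3n,-3m)$. The submodules of $B(-,0)$ generated by $b_1,\ldots,b_n$ form a strictly increasing chain. The dual helix takes care of the left side.
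\end{proof}

\begin{proposition}\label{prop:markovtype}
Suppose $\uE$ is of Markov type. Then
\begin{enumerate}
\item $r_{i+3}=r_i$, and the ratio $\rho(\uE):=a_i/r_{i+2}$ does not depend on $i$;
\item for $i\leq j$, $\dim B(i,j)$ lies between two fixed positive multiples of $j-i+1$;
\item $B$ is noetherian.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $(M-1)^2=0$, we have $v_{i+3n}=v_i+n(v_{i+3}-v_i)$ for all $n\in\bZ$. Ranks are positive, so $r_{i+3}=r_i$. Taking ranks in \eqref{eq:recursion} now gives $a_i/r_{i+2}=a_{i+2}/r_{i+4}$. With three-periodicity, this proves (1).

The differences $\mu(\cE_{i+1})-\mu(\cE_i)=a_i/r_ir_{i+1}$ are positive and three-periodic. Since $\dim B(i,j)=r_ir_j(\mu(\cE_j)-\mu(\cE_i))$ for $i<j$, this proves (2). It also shows that $\mu(\cE_i)\to-\infty$ as $i\to-\infty$.

For (3), let $I\subseteq B(-,j)$ be a submodule, and let $\cN\subseteq\cE_j$ be the sum of the images of the maps in $I$. Finitely many $f_s\in I(i_s)$ give a surjection $\bigoplus_s\cE_{i_s}\to\cN$. Its kernel $\cK$ is an iterated extension of line bundles, so $\Ext^1(\cE_i,\cK)=0$ for $i\ll0$. For such $i$, every $f\in I(i)$ lifts to $\bigoplus_s\cE_{i_s}$ and so lies in $\sum_sf_sB(i,i_s)$. The remaining spaces $I(i)$ have finite total dimension. Hence $I$ is finitely generated. Again the dual helix gives the left side.
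\end{proof}

\section{The quadratic cover}\label{sec:cover}

The next result, which holds for every helix, is \cite[Corollary 6.5]{CN} together with the surjectivity of $\phi$ from \cite{bp}.

\begin{proposition}\label{prop:cubic}
There are elements $g_i\in\bS(i,i+3)$ such that, for all $i$ and $j$, the sequences
\begin{gather*}
0\longrightarrow\bS(i+3,j)\xrightarrow{\ \cdot\, g_i\ }\bS(i,j)\xrightarrow{\ \phi\ }B(i,j)\longrightarrow0,\\
0\longrightarrow\bS(i,j-3)\xrightarrow{g_{j-3}\,\cdot}\bS(i,j)\xrightarrow{\ \phi\ }B(i,j)\longrightarrow0
\end{gather*}
are exact.
\end{proposition}

\begin{proof}
Splice \eqref{eq:first} and \eqref{eq:second} to get an exact sequence
\begin{equation}\label{eq:fourterm}
0\longrightarrow\cE_{j-3}\longrightarrow\cE_{j-2}^{\oplus a_j}\longrightarrow\cE_{j-1}^{\oplus a_{j-1}}\longrightarrow\cE_j\longrightarrow0.
\end{equation}
Its maps are matrices of elements of degree one. Products of consecutive matrices have degree two and vanish in $B$, so they vanish in $\bS$. Every left $\bS$-module $N$ thus gives a complex
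$$0\longrightarrow N(j-3)\longrightarrow N(j-2)^{\oplus a_j}\longrightarrow N(j-1)^{\oplus a_{j-1}}\longrightarrow N(j)\longrightarrow0.$$
Write $H_p^j(N)$ for its homology, with $N(j)$ in position $p=0$. A short exact sequence of modules induces a long exact sequence of these groups. By Lemma~\ref{lem:mutseq}, the entries of the last matrix are a basis of $V_{j-1}$, so
$$H^j_0(N)=N(j)/V_{j-1}N(j-1).$$
By \eqref{eq:second}, this basis identifies $R_{j-2}$ with $\Hom(\cE_{j-2},\cF_{j-3})$. So the columns of the middle matrix are a basis of $R_{j-2}$, again by Lemma~\ref{lem:mutseq}. We compute the homology for two modules.

Let $P_i=\bS(i,-)$. For $j>i$, the definition of $\bS$ says that $\bS(i,j)$ is the cokernel of $R_{j-2}\otimes\bS(i,j-2)\to V_{j-1}\otimes\bS(i,j-1)$. Thus
\begin{equation}\label{eq:homP}
H_0^j(P_i)=H_1^j(P_i)=0\qquad\text{for } j>i.
\end{equation}

Let $Q_i=B(i,-)$. Its complex is $\Hom(\cE_i,-)$ applied to \eqref{eq:fourterm}. We have $H^j_0(Q_i)=0$ for $j>i$: this is clear for $j=i+1$, and for $j\geq i+2$ it holds because $\Ext^1(\cE_i,\cF_{j-3})=0$. So $B$ is generated in degree one and $\phi$ is surjective. Left exactness of $\Hom$ gives $H^j_2(Q_i)=0$. For $j\geq i+3$ we have $\Ext^1(\cE_i,\cE_{j-2})=0$, so \eqref{eq:first} gives
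$$H_1^j(Q_i)\cong\Ext^1(\cE_i,\cE_{j-3})=\begin{cases}k& \text{if } j=i+3,\\ 0&\text{if } j>i+3.\end{cases}$$

Now let $K_i=\ker(P_i\to Q_i)$, so that $K_i(j)=0$ for $j<i+3$. For $j\geq i+3$, the long exact sequence and \eqref{eq:homP} give
$$H_0^j(K_i)\cong H_1^j(Q_i),\qquad H_1^j(K_i)=0.$$
The first formula says that $K_i(i+3)$ is one-dimensional, say with basis $g_i$, and that $g_i$ generates $K_i$. Let $Z$ be the kernel of the resulting surjection $P_{i+3}\to K_i$. Then $Z(j)=0$ for $j\leq i+3$. For $j>i+3$, the group $H_0^j(Z)$ sits between $H_1^j(K_i)=0$ and $H_0^j(P_{i+3})=0$, so $Z(j)=V_{j-1}Z(j-1)$. Hence $Z=0$, and the first sequence is exact.

The second sequence is the first one for the dual helix. The same $g_i$ serve for both, since they span $\ker\phi$ in degree three.
\end{proof}

\begin{corollary}\label{cor:noetherian}
If $\uE$ is of Markov type, then $\bS$ is noetherian of GK-dimension three.
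\end{corollary}

\begin{proof}
By Propositions~\ref{prop:cubic} and \ref{prop:markovtype}(3), Lemma~\ref{lem:hilbert} applies to $\bS$ and to its opposite. Moreover $\dim\bS(i,j)=\sum_{n\geq0}\dim B(i+3n,j)$. By Proposition~\ref{prop:markovtype}(2), this lies between two fixed positive multiples of $(j-i+1)^2$ for $i\le j$.
\end{proof}

\section{Mutation and descent to line bundles}\label{sec:mutation}

As in \cite[Section 9]{CN}, we mutate every third bundle. Let $\uE'$ be the sequence
$$\ldots,\ \cE_1,\ \cF_0,\ \cE_2,\ \cE_4,\ \cF_3,\ \cE_5,\ \ldots$$
indexed so that $(\cE'_{3m},\cE'_{3m+1},\cE'_{3m+2})=(\cE_{3m+1},\cF_{3m},\cE_{3m+2})$.

\begin{proposition}\label{prop:mutate}
The sequence $\uE'$ is a helix, and $(a_0',a_1',a_2')=(a_0,\,a_2,\,a_0a_2-a_1)$.
\end{proposition}

\begin{proof}
We need the two mutation sequences \eqref{eq:first}, \eqref{eq:second} for any four consecutive terms of $\uE'$. Up to a shift of indices by a multiple of three, there are three cases.

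For $(\cF_0,\cE_2,\cE_4,\cF_3)$, use \eqref{eq:second} with $i=0$ and \eqref{eq:first} with $i=3$.

For $(\cE_1,\cF_0,\cE_2,\cE_4)$, start from
$$0\longrightarrow\cF_1\longrightarrow\cE_3^{\oplus a_0}\longrightarrow\cE_4\longrightarrow0.$$
As $\Ext^1(\cE_2,\cF_1)=0$, this stays exact under $\Hom(\cE_2,-)\otimes\cE_2$, and evaluation maps the new sequence to the old one. By \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:mutseq}, the evaluation maps to $\cF_1$ and $\cE_3$ are surjective, with kernels $\cE_1$ and $\cF_0$. The snake lemma gives exact sequences of bundles
$$0\to\cE_1\to\cF_0^{\oplus a_0}\to\cG\to0,\qquad 0\to\cG\to\Hom(\cE_2,\cE_4)\otimes\cE_2\to\cE_4\to0.$$
The second is a mutation sequence by Lemma~\ref{lem:mutseq}(3), so $\cG$ is stable. Then the first is one too, because $\chi(\cE_1,\cF_0)=a_0$.

For $(\cE_2,\cE_4,\cF_3,\cE_5)$, apply the previous case to the helix $(\cE_{6-i}^\vee)_i$ and dualize.

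Lastly, $\chi(\cF_0,\cE_2)=a_2$, and $\chi(\cE_2,\cE_4)=a_0a_2-a_1$ by \eqref{eq:recursion}.
\end{proof}

To compare the quadratic covers we use the following identity. The dots in it denote composition with the adjacent tensor factor.

\begin{lemma}\label{lem:identity}
Given a mutation sequence \eqref{eq:mutseq} and bundles $\cP,\cQ$, we have
$$\Hom(\cC,\cQ)\cdot R(\cP,\cE,\cC)=R(\cA,\cE,\cQ)\cdot\Hom(\cP,\cA)$$
as subspaces of $\Hom(\cE,\cQ)\otimes\Hom(\cP,\cE)$.
\end{lemma}

\begin{proof}
Apply $\Hom(\cP,-)$ and $\Hom(-,\cQ)$ to \eqref{eq:mutseq}. Since the $y_\alpha$ and the $x_\alpha$ are bases, we obtain
\begin{align*}
R(\cP,\cE,\cC)&=\Bigl\{\sum_\alpha y_\alpha\otimes x_\alpha u : u\in\Hom(\cP,\cA)\Bigr\},\\
R(\cA,\cE,\cQ)&=\Bigl\{\sum_\alpha wy_\alpha\otimes x_\alpha : w\in\Hom(\cC,\cQ)\Bigr\}.
\end{align*}
So both sides are spanned by the tensors $\sum_\alpha wy_\alpha\otimes x_\alpha u$.
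\end{proof}

\begin{proposition}\label{prop:corner}
Let $\bS'=\bS^{nc}(\uE')$, and let $J=\bZ\setminus3\bZ$ and $J'=\bZ\setminus(1+3\bZ)$ index the terms common to $\uE$ and $\uE'$. Then $\bS_J\cong\bS'_{J'}$. In particular, $\Proj\bS\equiv\Proj\bS'$.
\end{proposition}

\begin{proof}
Let $T$ be the free $\bZ$-algebra on the $V_i$. Cutting paths at the indices in $J$ shows that $T_J$ is free on the spaces $V_{3m+1}$ and $V_{3m+3}\otimes V_{3m+2}$, for $m\in\bZ$. If a relation $R_i$ begins or ends outside $J$, then any path through it with endpoints in $J$ continues for at least one more step on that side. So the kernel of $T_J\to\bS_J$ is generated by the spaces
$$R_{3m+2},\qquad V_{3m+3}\otimes R_{3m+1},\qquad R_{3m+3}\otimes V_{3m+2}.$$
Since $\phi$ is surjective, dividing by the first of these turns $V_{3m+3}\otimes V_{3m+2}$ into $\Hom(\cE_{3m+2},\cE_{3m+4})$. Hence $\bS_J$ is generated by
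$$U_m=\Hom(\cE_{3m+1},\cE_{3m+2}),\qquad W_m=\Hom(\cE_{3m+2},\cE_{3m+4}),$$
and its relations are
\begin{align*}
\Hom(\cE_3,\cE_4)\cdot R(\cE_1,\cE_2,\cE_3)&\subseteq W_0\otimes U_0,\\
R(\cE_3,\cE_4,\cE_5)\cdot\Hom(\cE_2,\cE_3)&\subseteq U_1\otimes W_0,
\end{align*}
together with their shifts by multiples of three.

Apply the same reasoning to the helix $\uE'$, deleting the $\cF_{3m}$. We find that $\bS'_{J'}$ has the same generators, and that its relations are the shifts of
\begin{align*}
R(\cF_0,\cE_2,\cE_4)\cdot\Hom(\cE_1,\cF_0)&\subseteq W_0\otimes U_0,\\
\Hom(\cF_3,\cE_5)\cdot R(\cE_2,\cE_4,\cF_3)&\subseteq U_1\otimes W_0.
\end{align*}
Lemma~\ref{lem:identity} for the mutation sequence $0\to\cF_0\to\cE_2^{\oplus a_2}\to\cE_3\to0$ shows that the two subspaces of $W_0\otimes U_0$ are equal. The same lemma for $0\to\cE_3\to\cE_4^{\oplus a_3}\to\cF_3\to0$ does this for $U_1\otimes W_0$. So $\bS_J\cong\bS'_{J'}$, and Lemma~\ref{lem:veronese} gives the last claim.
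\end{proof}

\begin{proposition}\label{prop:descent}
If $\uE$ is of Markov type, then $\rho(\uE)=3$ and $\bS$ is ${\sf Proj}$-equivalent to an elliptic algebra.
\end{proposition}

\begin{proof}
We argue by induction on $a_0+a_1+a_2$. Shifting indices affects neither claim, so we may assume that $a:=a_1$ is the largest of the $a_i$. Write $\{a_0,a_2\}=\{b,c\}$ with $b\geq c$. The roots of
$$f(t)=t^2-bct+b^2+c^2$$
are $a$ and $a':=bc-a$. By Proposition~\ref{prop:mutate}, $\uE'$ is then of Markov type, with $a'$ in place of $a$. Also $\rho(\uE')=a_0'/\rk\cE_2'=a_0/r_2=\rho(\uE)$. If $a'<a$, we are done by induction and Proposition~\ref{prop:corner}.

Suppose that $a\leq a'$. Then $b$ is at most the smaller root, so $f(b)\geq0$, which reads $(c-2)b^2\leq c^2$. On the other hand $(c-2)ab=(a-b)^2+c^2>0$, so $c\geq3$. As $c\leq b$, this forces $b=c=3$. Thus $f(t)=(t-3)(t-6)$ and $a=3$.

All the $a_i$ now equal $3$, so by Proposition~\ref{prop:markovtype}(1) all the ranks have a common value $r$, and $r(d_{i+1}-d_i)=3$. If $r=3$, then $d_0,d_1,d_2$ are consecutive integers and one of them is divisible by $r$, contradicting stability. So $r=1$ and $\rho(\uE)=3$.

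It remains to identify $\bS$ for this helix of line bundles, which we do as in \cite{bp}. The bundles $\cL_i=\cE_{-i}\otimes\cE_{-i-1}^{-1}$ have degree three. Taking determinants in \eqref{eq:fourterm} gives $\cL_{i-1}\otimes\cL_{i+1}\cong\cL_i^{\otimes2}$, so the $\cL_i$ form an arithmetic progression in $\Pic X$. Translations act transitively on $\Pic^3X$ and trivially on $\Pic^0X$. Hence there is a translation $\sigma$ with $\sigma^*\cL_0\cong\cL_1$, and then $(\sigma^i)^*\cL_0\cong\cL_i$ for all $i$. Fixing such isomorphisms, we have for $i\leq j$
$$B(-j,-i)=H^0(X,\cL_i\otimes\cdots\otimes\cL_{j-1})\cong H^0\Bigl(X,\bigotimes_{l=0}^{j-i-1}(\sigma^l)^*\cL_0\Bigr)=B(X,\sigma,\cL_0)_{j-i},$$
where the middle isomorphism is pullback by $\sigma^{-i}$. Composition in $B$ corresponds to the product $s\cdot t=s\otimes(\sigma^{\deg s})^*t$ of the twisted homogeneous coordinate ring. So $B$ is the $\bZ$-algebra of $B(X,\sigma,\cL_0)$, and $\bS$ is the $\bZ$-algebra of the corresponding elliptic algebra.
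\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:exponential} and \ref{prop:markovtype}, being noetherian and having polynomial growth are each equivalent, for $\End\uE$, to $\uE$ being of Markov type. Assume that it is. Proposition~\ref{prop:descent} gives (3), and also $(a_0,a_1,a_2)=(3r_2,3r_0,3r_1)$. Substituting this in $a_0^2+a_1^2+a_2^2=a_0a_1a_2$ completes the proof of (1). Part (2) is Corollary~\ref{cor:noetherian}.
\end{proof}

\end{document}
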